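# Space-like analyticity for degenerate parabolic equations: general coefficients, nonlinear problems and optimal complex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Garofalo proved that solutions of the parabolic extension problem with zero Neumann data are analytic in space. They assume a weight $y^a$ with $|a|<1$ and a matrix of the form $\operatorname{diag}(B(x),1)$. We prove analyticity for every $a>-1$ and every elliptic matrix that is analytic in space and Gevrey-2 in time. We also treat fully nonlinear equations, and obtain a convergent expansion $U_0+y^{1-a}U_1$ under nonlinear boundary conditions. The Gevrey exponent 2 is optimal in general. For equations that are even in $y$, measurability in time suffices, and we find the optimal aperture of the domain of holomorphy.

## 1. Introduction

Write $X=(x,y)\in\mathbb R^n\times\mathbb R$, and let $\nu=n+1$ be the index of $y$. For a vector field $\Phi=(\Phi',\Phi_\nu)$ put $\operatorname{div}_a\Phi=y^{-a}\operatorname{div}(y^a\Phi)$. Let $Q_r=\{|x|<r,\ 0<y<r,\ |t|<r^2\}$. For $a>-1$ we consider
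$$U_t=\operatorname{div}_a\Phi+b\cdot\nabla U+cU+f,\qquad \Phi=A\nabla U+F,\tag{1.1}$$
$$\lim_{y\to0^+}y^a\Phi_\nu=h .\tag{1.2}$$
The coefficients are real. The matrix $A$ is uniformly elliptic, but need not be symmetric. A *weak solution* satisfies $U,\nabla U\in L^2(y^a\,dXdt)$ and
$$\int y^a\big[-U\varphi_t+\Phi\cdot\nabla\varphi-(b\cdot\nabla U+cU+f)\varphi\big]=-\int_{y=0}h\varphi$$
for all test functions $\varphi$, which need not vanish on $\{y=0\}$. A weak solution of (1.1) alone is defined using test functions supported in $\{y>0\}$.

The equation is *even* if $A_{i\nu},A_{\nu i}$ ($i\le n$), $b_\nu$ and $F_\nu$ are odd in $y$, and all other coefficients are even in $y$.

A function $w$ of $t$ and other variables is *of class $\mathcal G$* at a point if it is smooth in $t$, holomorphic in the other variables on a fixed complex neighbourhood, and satisfies $|\partial_t^jw|\le C^{j+1}(2j)!$ there. For $w(X,t)$ this is equivalent to
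$$|\partial_X^\beta\partial_t^jw|\le C^{|\beta|+2j+1}(|\beta|+2j)!$$
at nearby real points. If these bounds hold for $y\ge0$, Taylor expansion extends $w$ across $y=0$.

### Previous results

- Banerjee and Garofalo [BG] treat $|a|<1$, $b=c=f=F=h=0$ and $A=\operatorname{diag}(B(x),1)$, with $B$ symmetric and analytic. They prove that the even reflection of $U$ is analytic in $X$. Their proof uses the product form of the heat kernel. The stationary case $A=I$ is in [JP].
- For general coefficients and $a>-1$, Audrito, Fioravanti and Vita [AFV] and Dong and Jeon [DJ] prove Schauder estimates of every order. These give $C^\infty$ regularity, but not analyticity.
- For nondegenerate nonlinear equations, class $\mathcal G$ regularity of smooth solutions up to the boundary goes back to Kinderlehrer and Nirenberg [KN].
- For the ordinary heat equation, Strohmaier and Waters [SW] found the optimal domain of holomorphy.
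- Fotouhi and Koch [FK] proved analyticity for the degenerate elliptic problem arising from the Alt–Phillips problem with exponent $\gamma\in[1,2)$. For $\gamma\in(0,2)$ and $\gamma\in(-2,2)$ respectively, [RR] and [CT] prove that regular free boundaries are $C^\infty$.

### New results

**Theorem A.** *Let $a>-1$, let $A,b,c,f,F$ be of class $\mathcal G$ at the origin, and let $U$ be a weak solution of (1.1) in $Q_1$.*

*(i) If (1.2) holds with $h=0$, then $U$ is of class $\mathcal G$ at the origin.*

*(ii) Let $|a|<1$ and $u=U|_{y=0}$. Assume one of the following:*

- *$u$ takes values in a compact interval $I$, and (1.2) holds with $h=g(x,t,u)$, where $g$ is of class $\mathcal G$ at each point of $\{(0,0)\}\times I$;*
- *$u$ is of class $\mathcal G$ at the origin (the Dirichlet problem).*

*Then, near the origin,*
$$U=U_0+y^{1-a}U_1\qquad\text{with }U_0,U_1\text{ of class }\mathcal G,$$
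*and $(1-a)A_{\nu\nu}U_1=\lim y^a\Phi_\nu$ on $\{y=0\}$.*

*(iii) If the equation is even, then $U$ in (i) is even in $y$, and $U_0,U_1$ in (ii) can be taken even.*

The next theorem concerns the fully nonlinear problem
$$U_t=\mathcal F(X,t,U,\nabla U,D^2U,W),\qquad yW=\mathcal B(X,t,U,\nabla U).\tag{1.3}$$
The second equation contains the boundary condition $\mathcal B=0$ and defines the singular term $W=\mathcal B/y$.

**Theorem B.** *Let $U,W\in C^\infty(\overline{Q_1})$ solve (1.3). Suppose that $\mathcal F(X,t,z,p,P,w)$ and $\mathcal B(X,t,z,p)$ are real and of class $\mathcal G$ at the jet of the solution at the origin, and that at this jet*
$$\mathcal F_P>0,\qquad \mathcal B_{p_\nu}\ne0,\qquad a:=\mathcal F_w\,\mathcal B_{p_\nu}/\mathcal F_{P_{\nu\nu}}>-1 .$$
*Then $U$ and $W$ are of class $\mathcal G$ at the origin.*

For even equations no regularity in time is needed. Let $B_r\subset\mathbb R^{n+1}$ be the ball of radius $r$, let $B_r^+=B_r\cap\{y>0\}$, and put
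$$D_\kappa(r)=\{X+iY\in\mathbb C^{n+1}:\ |X|+|Y|/\kappa<r\}.$$

**Theorem C.** *Let $a>-1$. Let $A(Z,t)$ be bounded on $\{Z\in\mathbb C^{n+1}:|Z|<R_0\}\times(0,T)$, holomorphic in $Z$, measurable in $t$, and even in the above sense. Suppose that it is real at real points, with*
$$\lambda_1|\xi|^2\le A\xi\cdot\xi\le\lambda_2|\xi|^2 .$$
*For every $0<\kappa<\sqrt{\lambda_1/\lambda_2}$ there is $r_0>0$ with the following property.*

*Let $r\le r_0$, and let $U$ be a weak solution of $U_t=\operatorname{div}_a(A\nabla U)$ in $B_r^+\times(0,T)$ with $h=0$. Then for every $t\in(0,T]$ the even reflection of $U(\cdot,t)$ extends holomorphically to $D_\kappa(r)$. On each compact subset of $D_\kappa(r)\times(0,T]$,*
$$|U|\le C\big(\|U\|_{L^2(y^a)}+\|\nabla U\|_{L^2(y^a)}\big).\tag{1.4}$$
*If $A$ does not depend on $X$, every $r$ is allowed.*

Here $U(\cdot,t)$ is the representative that is continuous in time with values in $L^2_{\rm loc}(y^a)$. For $A=I$ we obtain the domain $\{|X|+|Y|<r\}$ for every $a>-1$.

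**Proposition D (sharpness).** *Let $a>-1$.*

*(a) For every $\theta>2$ there is a diagonal elliptic matrix $A$, polynomial in $X$ and Gevrey-$\theta$ in $t$, such that $U_t=\operatorname{div}_a(A\nabla U)$ with $h=0$ has a solution for which $U(\cdot,0)$ is not analytic at $0$. Thus the exponent 2 in the hypothesis of Theorem A cannot be increased, and evenness cannot be dropped from Theorem C.*

*(b) Theorem C fails for every $\kappa>\sqrt{\lambda_1/\lambda_2}$ if $n\ge2$, and for every $\kappa>1$ if $A=I$ and $n\ge1$. The exponent 2 in the conclusion of Theorem A cannot be lowered.*

Each of Theorems A and C contains the analyticity theorem of [BG], since analyticity in $\{y>0\}$ is classical. To my knowledge, Theorems A–C are new in this generality. We give two applications.

**Corollary E.** *Let $B(x)$ be symmetric, bounded and uniformly elliptic on $\mathbb R^n$, and analytic in an open set $\Omega$. Let $H=\partial_t-\operatorname{div}(B\nabla)$ and $0<s<1$. Suppose that $u\in\operatorname{Dom}(H^s)$ is locally bounded in $\Omega\times(0,T)$ and solves $H^su=g(x,t,u)$ there, with $g$ of class $\mathcal G$ on $\Omega\times(0,T)\times\mathbb R$. Then $u$ is analytic in $x$ and Gevrey-2 in $t$ in $\Omega\times(0,T)$.*

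**Corollary F.** *Let $\gamma\in(-2,2)$, and let $u\geq0$ be a local minimizer of $\int|\nabla u|^2+u^\gamma\mathbf 1_{\{u>0\}}$. Then the regular part of the free boundary is analytic, and $u^{(2-\gamma)/2}$ extends analytically across it from $\{u>0\}$.*

### Methods

For tangential derivatives we use powers of a fixed cutoff, an idea of Kato [K]. The expansion in Theorem A(ii) comes from an Ovsyannikov iteration, as in the Fuchsian theory of [BaG]. For Theorem C we add a variable so that $y$ becomes tangential, and then use a complex version of Angenent's parameter trick [An].

## 2. Linear estimates

Let $\Lambda$ be the Fourier multiplier in $(x,t)$ with symbol $1+|\xi|+|\tau|^{1/2}$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(y^a\,dXdt)$ on the half-space. Put
$$|h|_s=\|\Lambda^sh\|_{L^2(dxdt)},\qquad \|w\|_{s,k}^2=\sum_{i=0}^k\|\Lambda^{s-i}\partial_y^iw\|^2 .$$
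The corresponding spaces are $H^s$ and $\mathcal H^{s,k}$. Elements of $\mathcal H^{s,k}$ are required to vanish for $y\ge1$. Fix $s_0=n+2$, $\sigma=(1-a)/2$ and an integer $l>(1+a)/2$. We use five elementary facts.

**(P1) Commutators.** Let $\phi$ be smooth and constant outside a compact set. Let $T=\Lambda^s\psi(\delta\Lambda)$, where $\psi\in C_c^\infty(\mathbb R)$ equals 1 near 0 and $0\le\delta\le1$. Multiplication by $\phi$ is bounded on $\mathcal H^{s,k}$, and
$$\|[T,\phi]w\|_{s',0}\le C\|w\|_{s'+s-1,0}$$
uniformly in $\delta$. Indeed, $|\Lambda(\zeta)-\Lambda(\zeta')|\le\Lambda(\zeta-\zeta')$ gives
$$|T(\zeta)-T(\zeta')|\le C\Lambda(\zeta')^{s-1}\Lambda(\zeta-\zeta')^{|s-1|+1},$$
and Young's convolution inequality applies for each $y$.

**(P2) Embeddings.** We have $H^{s_0}\subset L^\infty$ and $\sup_y|w(y)|_{s-l}\le C\|w\|_{s,l}$. The latter follows from Taylor's formula at $y=1$ and $\int_0^1y^{2l-2-a}dy<\infty$. If $|a|<1$, scaling the inequality $|\varphi(0)|^2\le C\int y^a(|\varphi|^2+|\varphi'|^2)$ gives
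$$|w(0)|_{s+\sigma}\le C\|w\|_{s+1,1}.$$

**(P3) Products.** For $s\ge s_0$ we have $|vw|_s\le C(|v|_s|w|_{s_0}+|v|_{s_0}|w|_s)$. It follows that $\mathcal H^{s,k}$ is an algebra when $k\ge2l$ and $s\ge k+s_0$. To see this, estimate $\partial_y^iv\,\partial_y^jw$ in $H^{s-i-j}$, where $i\le j$ and $i+j\le k$. If $j\ge l$, bound the first factor uniformly in $y$ by (P2). If $j<l$, do this for the factor measured in $H^{s_0}$.

**(P4) Hardy's inequality.** The operator $\mathcal IR(y)=\int_0^1\theta^aR(\theta y)\,d\theta$ is bounded for each norm $\|\cdot\|_{s,k}$. This follows from Minkowski's inequality, since $\int_0^1\theta^{(a-1)/2}d\theta<\infty$.

**(P5) Interpolation.** For a fixed real cutoff $\eta$, tangentially smooth $w$ and $0<\theta\le1$,
$$\|\eta w\|_{s,k}\le\theta\|\eta^2w\|_{s+1,k}+C\theta^{-1}\|w\|_{s-1,k}.$$
Indeed, for $T=\Lambda^{s-i}\partial_y^i$,
$$\|T\eta w\|^2=\langle T\eta^2w,Tw\rangle-\langle[T,\eta]\eta w,Tw\rangle+\langle T\eta w,[T,\eta]w\rangle .$$
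By (P1), the right side is at most $C\|w\|_{s-1,k}(\|\eta^2w\|_{s+1,k}+\|\eta w\|_{s,k})$. Sum over $i$ and use Young's inequality.

Now consider
$$v_t-\operatorname{div}_a\Psi=f,\qquad\Psi=A\nabla v+F,\tag{2.1}$$
with one of two boundary conditions:

- **(N)** $\lim y^a\Psi_\nu=h$, where $h=0$ if $a\ge1$;
- **(D)** $|a|<1$ and $v|_{y=0}=0$. In this case $h$ is omitted from all estimates.

**Lemma 1.** *Let $A$ be smooth, elliptic and constant outside a compact set. Let $v$ be a weak solution with square integrable data. Assume that $v$ and the data have compact support in $\{0\le y<1\}$. For $s\ge0$,*
$$\|v\|_{s+1,1}+\|\Psi\|_{s,0}\le C\big(\|v\|_{s,1}+\|F\|_{s,0}+\|f\|_{s-1,0}+|h|_{s-\sigma}\big).\tag{2.2}$$
*In case (N) with $h=0$, for every $k\ge0$,*
$$\|v\|_{s+1,k+2}+\|\Psi\|_{s,k+1}+\|\Psi_\nu/y\|_{s-1,k}\le C\big(\|v\|_{s,1}+\|F\|_{s,k+1}+\|f\|_{s-1,k}\big).\tag{2.3}$$
*Each left side is finite whenever the right side is.*

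*Proof.* Let $E$ be the right side of (2.2). Put $w=Tv$, with $T$ as in (P1) and $\delta>0$. Then $w$ solves (2.1) with data $TF+[T,A]\nabla v$, $Tf$ and $Th$. By (P1), (P2) and density,
$$|\langle w_t,\varphi\rangle+\langle A\nabla w,\nabla\varphi\rangle|\le CE\|\varphi\|_{1,1}$$
for all $\varphi\in\mathcal H^{1,1}$, with zero trace in case (D). The choices $\varphi=w$ and $\varphi=\Lambda^{-2}w_t$ give
$$\|\nabla w\|^2\le CE\|w\|_{1,1},\qquad\|\Lambda^{-1}w_t\|^2\le C(E+\|\nabla w\|)\|w\|_{1,1}.$$
We also have $\|w\|\le CE$ and $\Lambda^2\le C(1+|\xi|^2+\tau^2\Lambda^{-2})$. Hence $\|w\|_{1,1}\le CE$. Letting $\delta\to0$ proves (2.2).

For (2.3), suppose that $\|v\|_{s+1,j+1}+\|\Psi\|_{s,j}$ has been estimated for some $j\le k$. The case $j=0$ is (2.2). Then $R=v_t-\operatorname{div}_x\Psi'-f$ is controlled in $\mathcal H^{s-1,j}$. Since $\partial_y(y^a\Psi_\nu)=y^aR$ and $h=0$,
$$\Psi_\nu/y=\mathcal IR,\qquad\partial_y\Psi_\nu=R-a\,\mathcal IR.\tag{2.4}$$
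By (P4), this controls $\|\Psi_\nu/y\|_{s-1,j}$ and $\|\Psi_\nu\|_{s,j+1}$. The identity
$$A_{\nu\nu}v_y=\Psi_\nu-F_\nu-\sum_{i\le n}A_{\nu i}v_{x_i}$$
then controls $\|v\|_{s+1,j+2}$, and hence $\|\Psi\|_{s,j+1}$. Induction completes the proof. ∎

If $(U,\Phi)$ solves (2.1) and $\chi$ is a cutoff, then $(\chi U,\chi\Phi)$ solves (2.1) with $F,f,h$ replaced by
$$\chi F-UA\nabla\chi,\qquad\chi f+\chi_tU-\nabla\chi\cdot\Phi,\qquad\chi h.\tag{2.5}$$
In the Dirichlet case of Theorem A we subtract $u(x,t)$ from $U$, and so assume (D). This preserves the hypotheses, including evenness.

**Lemma 2.** *Assume the hypotheses of Theorem A with $C^\infty$ in place of $\mathcal G$. Then $U\in\mathcal H^{s,1}_{\rm loc}$ near the origin for every $s$. In case (i), $U$ and $\Phi_\nu/y$ are $C^\infty$ up to $y=0$.*

*Proof.* Include $b\cdot\nabla U+cU$ in $f$. By (2.5) and (2.2) with $s=0$, we have $U\in\mathcal H^{1,1}_{\rm loc}$. If $h=0$ or (D) holds, the same estimate raises $s$ by one at each step.

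Let $h=g(x,t,u)$ and $U\in\mathcal H^{s,1}_{\rm loc}$ with $s\ge1$. Then $u\in H^{s'}_{\rm loc}\cap L^\infty$, where $s'=s-1+\sigma>0$. We claim that $h\in H^{s'}_{\rm loc}$, by Meyer's argument [M].

Localize $g$ and $u$, and let $S_j$ be smooth Fourier cutoffs to $|\xi|\lesssim2^j$, $|\tau|\lesssim4^j$. Put $d_j=g(\cdot,S_{j+1}u)-g(\cdot,S_ju)$. The mean value formula and Bernstein's inequalities give
$$\|\partial_x^\beta\partial_t^id_j\|_{L^2}\le C_{\beta,i}\,2^{j(|\beta|+2i-s')}c_j,\qquad (c_j)\in\ell^2 .$$
So the $m$-th dyadic block of $d_j$ has norm at most $C_q2^{-js'}c_j\min(1,2^{q(j-m)})$ for every $q$. Hence $\sum d_j\in H^{s'}$, which proves the claim. Now (2.2) raises $s$ by $\min(1,2\sigma)>0$, and we iterate.

In case (i), (2.3) and (2.5) show by induction on $k$ that $U,\Phi_\nu/y\in\mathcal H^{s,k}_{\rm loc}$ for all $s,k$. Apply (P2). ∎

## 3. Majorant norms

For a tangential derivative $\partial^\alpha=\partial_x^{\alpha'}\partial_t^j$, put $[\alpha]=|\alpha'|+2j$. Fix cutoffs $0\le\eta,\chi\le1$ supported in $\{|x|,|y|,|t|<1\}$, with $\eta=1$ on $Q_{1/2}$ and $\chi=1$ near $\operatorname{supp}\eta$. For $L\in\mathbb N$ and $0\le\varepsilon\le1/2$, define
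$$N_{s,k}(w)=\sum_{[\alpha]\le L}\frac{\varepsilon^{[\alpha]}}{[\alpha]!}\|\eta^{[\alpha]}\partial^\alpha w\|_{s,k},$$
$$N'_{s,k}(w)=\sum_{1\le[\alpha]\le L}\frac{\varepsilon^{[\alpha]}}{([\alpha]-1)!}\|\eta^{[\alpha]-1}\partial^\alpha w\|_{s-1,k},$$
where $\eta^0=1$. Define $N_s(h)$ in the same way from $|\cdot|_s$. We apply these only to functions whose norms are finite for every $s$. **All constants below are independent of $L$ and $\varepsilon$.**

Since $\binom\alpha\beta\le\binom{[\alpha]}{[\beta]}$, Leibniz's rule transfers each product estimate for the underlying norms to the norms $N$.

**Lemma 3.** *For small $\varepsilon$ we have $N'_{s,k}(w)\le C\varepsilon N_{s,k}(w)$. Consequently $N_{s-1,k}(\nabla_xw)$, $N_{s-2,k}(w_t)$ and, if $k\geq1$, $N_{s-1,k-1}(w_y)$ are at most $CN_{s,k}(w)$.*

*Proof.* Denote the terms of the two sums by $n_\alpha$ and $n'_\alpha$, with $n'_0=0$. Let $m=[\alpha]$.

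If $\partial^\alpha=\partial_{x_i}\partial^\beta$, then
$$\eta^{m-1}\partial^\alpha w=\partial_{x_i}(\eta^{m-1}\partial^\beta w)-(m-1)\eta_{x_i}\eta^{m-2}\partial^\beta w .$$
Hence $n'_\alpha\le C\varepsilon(n_\beta+n'_\beta)$.

Otherwise $\partial^\alpha=\partial_t\partial^\beta$. For $z=\eta^{m-2}\partial^\alpha w$, the analogous identity gives
$$\frac{\varepsilon^{m-2}}{(m-2)!}\|z\|_{s-2,k}\le C(n_\beta+n'_\beta).$$
Apply (P5) to $\|\eta z\|_{s-1,k}$ with $\theta=\varepsilon/m$. This yields $n'_\alpha\le\varepsilon n_\alpha+C\varepsilon(n_\beta+n'_\beta)$.

Each $\beta$ occurs at most $n+1$ times. Thus $N'\le C\varepsilon(N+N')$, and we absorb the last term. The second assertion follows by commuting a derivative with $\eta^m$. ∎

**Lemma 4.** *Let $A$ be constant. Suppose that $(U,\Phi)$ satisfies (2.1), with (N) or (D), near $\operatorname{supp}\eta$. There is $\varepsilon_0>0$, depending only on $n,a,A,s,k,\eta$, such that the following holds for $\varepsilon\le\varepsilon_0$.*

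*(a) The quantity $S(\varepsilon)=N_{s+1,1}(U)+N_{s,0}(\Phi)$ satisfies*
$$S(\varepsilon)\le2S(0)+C\big(N_{s,0}(F)+N_{s-1,0}(f)+N_s(h)\big).$$

*(b) In case (N) with $h=0$, the quantity $S(\varepsilon)=N_{s+1,k+2}(U)+N_{s,k+1}(\Phi)+N_{s-1,k}(\Phi_\nu/y)$ satisfies*
$$S(\varepsilon)\le2S(0)+C\big(N_{s,k+1}(F)+N_{s-1,k}(f)\big).$$

*Proof.* For $m=[\alpha]\ge1$, apply Lemma 1 to $(\eta^m\partial^\alpha U,\eta^m\partial^\alpha\Phi)$. By (2.5), the additional data are fixed smooth functions times $m\eta^{m-1}\partial^\alpha U$ or $m\eta^{m-1}\partial^\alpha\Phi$.

Multiply by $\varepsilon^m/m!$ and sum. In case (b), the additional data and the terms $\|v\|_{s,1}$ contribute at most
$$C\big(N'_{s+1,k+2}(U)+N'_{s,k+1}(\Phi)\big)\le C\varepsilon S(\varepsilon).$$
In case (a) they contribute at most $C(N'_{s+1,1}(U)+N'_{s,0}(\Phi))\le C\varepsilon S(\varepsilon)$. Absorb these terms. ∎

Call a family $\mathcal N_r(X,t,p)$, with $p\in\mathbb C^d$, *negligible* if for every $R$ it is, for small $r$, holomorphic on $\{|X_i|,|p_i|\le R\}$, and
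$$\omega_R(r):=\sup_j\ \sup_{|X_i|,|p_i|\le R,\ |t|\le1}\frac{|\partial_t^j\mathcal N_r|}{(2j)!}\longrightarrow0\qquad(r\to0).$$
From now on, $o(1)$ denotes a quantity that tends to $0$ with $r$, uniformly in $L$ and $\varepsilon$.

**Lemma 5.** *Let $\mathcal N_r$ be negligible. If $N$ is built from an algebra norm in (P3) and $N(w_i)\le C_0$, then $N(\chi\mathcal N_r(X,t,w))=o(1)$. If $\mathcal N_r$ is independent of $p$, then for all $s,k$,*
$$N_{s,k}(\chi\mathcal N_r)=o(1),\qquad N_{s,k}(\chi\mathcal N_rw)\le o(1)N_{s,k}(w).$$

*Proof.* Expand $\mathcal N_r=\sum_\mu c_\mu(X,t)p^\mu$. For $R\ge2$, Cauchy's estimates give
$$|\partial_X^\beta\partial_t^jc_\mu|\le\omega_RR^{-|\mu|}\beta!\,(2j)!\qquad\text{on }\operatorname{supp}\chi.$$
Recall that $\chi=1$ near $\operatorname{supp}\eta$. So for each fixed $q$,
$$\sum_\alpha\frac{\varepsilon^{[\alpha]}}{[\alpha]!}\|\eta^{[\alpha]}\partial^\alpha(\chi c_\mu)\|_{C^q}\le C\omega_RR^{-|\mu|}\sum_\alpha2^{-[\alpha]}(1+[\alpha])^{3q}\le C\omega_RR^{-|\mu|}.$$
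For large $q$, the $C^q$ norm controls both the norm and the multiplier norm in the underlying space. This proves the second assertion. For the first, $N(w^\mu)\le(CC_0)^{|\mu|}$ for $\mu\ne0$. Take $R\ge2CC_0$ and sum over $\mu$. ∎

We will repeatedly use the following *continuity argument*. For fixed $L$, $S(\varepsilon)$ is a polynomial in $\varepsilon$. Suppose that $S(0)=o(1)$, and that $S(\varepsilon)\le1$ implies $S(\varepsilon)=o(1)$. Then, for small $r$ independent of $L$, $S$ cannot reach the value 1 on $[0,\varepsilon_0]$. Hence $S(\varepsilon_0)=o(1)$.

## 4. Proof of Theorems B and A(i)

**Step 1: rescaling.** Let $q=\mathcal B_p$ at the given jet. Multiplying $W$ and $\mathcal B$ by a constant, we may assume $q_\nu=\mathcal F_{P_{\nu\nu}}$. Then $\mathcal F_w=a$. Choose a constant matrix $A_0$ with symmetric part $\mathcal F_P$ and last row $q$. This matrix is elliptic.

Let $\Pi=U(0)+\nabla U(0)\cdot X+\frac12D^2U(0)X\cdot X+U_t(0)t$, and set
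$$U^r=r^{-5/2}(U-\Pi)(rX,r^2t),\qquad W^r=r^{-1/2}\big(W(rX,r^2t)-W(0)\big).$$
Both tend to $0$ in $C^\infty(\overline{Q_1})$. Define
$$\mathcal F_*=\mathcal F(X,t,\Pi+z,\nabla\Pi+p,D^2\Pi+P,W(0)+w)-\Pi_t-A_0:P-aw,$$
$$\mathcal B_*=\mathcal B(X,t,\Pi+z,\nabla\Pi+p)-yW(0)-q\cdot p .$$
These functions are of class $\mathcal G$. At the origin, $\mathcal F_*$ vanishes together with its first derivatives in $P$ and $w$. Also $\mathcal B_*$ vanishes together with its first derivatives in $X$ and $p$; for the $X$-derivatives, differentiate $yW=\mathcal B$. Therefore
$$\mathcal N_r=r^{-1/2}\mathcal F_*(rX,r^2t,r^{5/2}z,r^{3/2}p,r^{1/2}P,r^{1/2}w),$$
$$\mathcal M_r=r^{-3/2}\mathcal B_*(rX,r^2t,r^{5/2}z,r^{3/2}p)$$
are $O(r^{1/2})$ on bounded complex sets. Each $t$-derivative produces a factor $r^2$, so both families are negligible. The equations become
$$U^r_t-A_0:D^2U^r-aW^r=\mathcal N_r,\qquad yW^r=q\cdot\nabla U^r+\mathcal M_r,\tag{4.1}$$
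where $\mathcal N_r$ and $\mathcal M_r$ are evaluated on the rescaled solution.

Put $\Phi^r=A_0\nabla U^r+\mathcal M_re_\nu$. Then $\Phi^r_\nu=yW^r$, so (N) holds with $h=0$. Moreover,
$$U_t^r-\operatorname{div}_a\Phi^r=\mathcal N_r-\partial_y[\mathcal M_r(X,t,U^r,\nabla U^r)]=:\widetilde{\mathcal N}_r(X,t,U^r,\nabla U^r,D^2U^r,W^r).$$
The family $\widetilde{\mathcal N}_r$ is negligible by Cauchy's estimates.

**Step 2: tangential derivatives.** Take $k=2l$ and $s=k+s_0+1$. Then $\mathcal H^{s,k+1}$ and $\mathcal H^{s-1,k}$ are algebras. Apply Lemma 4(b) to $v=\chi U^r$ and $\chi\Phi^r$, with
$$F=\chi\mathcal M_r(X,t,v,\nabla v)e_\nu,\qquad f=\chi\widetilde{\mathcal N}_r(X,t,v,\nabla v,D^2v,\chi W^r).$$
We have $S(0)=o(1)$. By Lemma 3,
$$N_{s,k+1}(v,\nabla v)+N_{s-1,k}(D^2v,v_t,\chi W^r)\le CS(\varepsilon).$$
If $S(\varepsilon)\le1$, Lemmas 4 and 5 therefore give $S(\varepsilon)=o(1)$. The continuity argument yields $S(\varepsilon_0)=o(1)$. By (P2),
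$$\sum_\alpha\frac{\varepsilon_0^{[\alpha]}}{[\alpha]!}\sup_{Q_{1/2}}\big(|\partial^\alpha w|+|\partial^\alpha w_y|\big)=o(1)\tag{4.2}$$
for every component $w$ of $J=(U^r,\nabla U^r,D^2U^r,U_t^r,W^r)$.

**Step 3: normal derivatives.** For $0\le\delta\le\varepsilon_0$ put
$$M(w)=\sum_{[\alpha]+i\le L}\frac{\varepsilon_0^{[\alpha]}\delta^i}{([\alpha]+i)!}\sup_{Q_{1/2}}|\partial^\alpha\partial_y^iw| .$$
This norm is submultiplicative, and the proof of Lemma 5 applies to it without cutoffs. Let $\Sigma(\delta)$ be the sum of $M(w)$ over the components of $J$. By (4.2), the terms with $i\le1$ total $o(1)$.

Consider a component $w$ other than $U^r_{yy}$ and $W^r$. It has the form $\partial^\beta\partial_y^jU^r$, with $j\le1$ and $[\beta]+j\le2$. For $i\ge2$,
$$\partial^\alpha\partial_y^iw=\partial^{\alpha+\beta}\partial_y^{i+j-2}U^r_{yy}.$$
The right side occurs in $M(U^r_{yy})$. The ratio of the two coefficients is at most $\delta^{2-j}\varepsilon_0^{-[\beta]}\le\delta/\varepsilon_0$. Hence
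$$M(w)\le o(1)+(\delta/\varepsilon_0)\Sigma(\delta).\tag{4.3}$$

By (2.4), $W^r=\mathcal IR$ with $R=U_t^r-\operatorname{div}_x(A_0\nabla U^r)'-\widetilde{\mathcal N}_r$. Differentiation under the integral gives $M(W^r)\le M(R)/(1+a)$. The linear terms of $R$ are covered by (4.3). Finally, the first equation of (4.1) expresses $U^r_{yy}$ through $W^r$, $\mathcal N_r$ and terms covered by (4.3). Thus $\Sigma(\delta)\le1$ implies
$$\Sigma(\delta)\le o(1)+C(\delta/\varepsilon_0)\Sigma(\delta).$$

Choose $\delta_0>0$ so small that the last term can be absorbed for $\delta\le\delta_0$. The continuity argument in $\delta$ gives $\Sigma(\delta_0)\le1$ for one small $r$ and all $L$. So $U^r$ and $W^r$ are of class $\mathcal G$. This proves Theorem B. ∎

**Proof of Theorem A(i).** By Lemma 2, $U$ and $W=\Phi_\nu/y$ are smooth up to $y=0$. They satisfy
$$U_t=\operatorname{div}\Phi+aW+b\cdot\nabla U+cU+f,\qquad yW=\Phi_\nu.$$
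Theorem B applies, with the same $a$.

Suppose that the equation is even. Then the odd part of $U$ solves (1.1) with $F=f=0$. If it is not zero, its expansion starts with $y^id_i(x,t)$, where $d_i\not\equiv0$. On $\{y=0\}$ we have $0=\Phi_\nu=A_{\nu\nu}U_y$, so $i\ge3$. The coefficient of $y^{i-2}$ in the equation gives $i(i-1+a)A_{\nu\nu}d_i=0$, a contradiction. This proves (iii) in this case. ∎

## 5. Proof of Theorem A(ii)

**Step 1: tangential derivatives.** Put $Z=\Phi_\nu$. Then
$$\partial_y(y^aZ)=y^aR,\qquad R=U_t-\operatorname{div}_x\Phi'-b\cdot\nabla U-cU-f.\tag{5.1}$$
Multiplication by $y^a$ maps $L^2((0,1),y^ady)$ into $L^1(0,1)$. So Lemma 2, (P2) and (5.1) show that all tangential derivatives of $U$ and $y^aZ$ are continuous up to $y=0$. In particular, $h=\lim y^aZ$ also exists in the Dirichlet case, and
$$|\partial^\alpha U_y|\le C_\alpha(1+y^{-a}).$$

Let $\beta=\frac12\min(1,1-a)$, and set
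$$U^r=r^{-\beta}\big(U(rX,r^2t)-U(0)\big),\qquad\Phi^r=r^{1-\beta}\Phi(rX,r^2t).$$
On $Q_1$ we have $|\partial^\alpha U^r|\le C_\alpha r^\beta$ and $|\partial^\alpha U^r_y|\le C_\alpha r^\beta(1+y^{-a})$. The function $y^{-a}$ lies in $L^2((0,1),y^ady)$. Hence the quantity $S(0)$ of Lemma 4(a), formed from $\chi U^r$ and $\chi\Phi^r$ with $s=s_0+1$, is $o(1)$.

The pair $(U^r,\Phi^r)$ solves (2.1) with matrix $A(0)$ and data
$$F^r=(A-A(0))\nabla U^r+r^{1-\beta}F,$$
$$f^r=rb\cdot\nabla U^r+r^2cU^r+r^{2-\beta}(cU(0)+f),$$
where the coefficients are evaluated at $(rX,r^2t)$. It satisfies either (D), or (N) with
$$h^r=r^{1-a-\beta}g\big(rx,r^2t,U(0)+r^\beta U^r\big).$$
All the coefficient families here are negligible, as is the family defining $h^r$.

Insert cutoffs as in Section 4. By Lemma 3 and (P2), $S(\varepsilon)$ controls $N_{s,0}(\nabla(\chi U^r))$ and the norm $N_s$ of the trace of $\chi U^r$. Lemmas 4(a) and 5 and the continuity argument give $S(\varepsilon_0)\le1$ for one small $r$ and all $L$. By Lemma 3, the norm $N_{s-1,0}$ of the rescaled and localized $R$ is then also bounded uniformly in $L$.

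For a closed box $K$ around the origin in $(x,t)$, define the algebra norms
$$[\![w]\!]_\rho=\sum_\alpha\frac{\rho^{[\alpha]}}{[\alpha]!}\sup_K|\partial^\alpha w| .$$
Use (P2) for $U$, and use (5.1) with the one-dimensional embedding $W^{1,1}\subset L^\infty$ for $y^aZ$. For small $K,\rho,y_0$ we obtain
$$[\![U(y)]\!]_\rho+y^a[\![Z(y)]\!]_\rho\le C\qquad(0<y<y_0).\tag{5.2}$$
By Fatou's lemma, $[\![u]\!]_\rho$ and $[\![h]\!]_\rho$ are finite.

**Step 2: a Volterra equation.** Solve the definition of $Z$ for $U_y$, and substitute in (5.1). This gives
$$U_y=P_{11}U+P_{12}Z+e_1,\qquad y^{-a}\partial_y(y^aZ)=P_{21}U+P_{22}Z+e_2 .$$
Here $P_{ii'}$ is a tangential differential operator of order at most $1+i-i'$, with $\partial_t$ counted twice. After shrinking $K,\rho,y_0$, its coefficients and $e_1,e_2$ are bounded holomorphic functions on $\{|y|<y_0\}$ for the norm $[\![\cdot]\!]_\rho$.

Put $a_1=0$ and $a_2=a$, and define
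$$(\mathcal K\mathbf w)_i(y)=y\int_0^1\theta^{a_i}(P_{i1}w_1+P_{i2}w_2)(\theta y)\,d\theta .$$
Then $\mathbf U=(U,Z)$ satisfies
$$\mathbf U=\mathbf U^0+(0,y^{-a}h)+\mathcal K\mathbf U,\qquad\mathbf U^0=\Big(u+\int_0^ye_1,\ y\,\mathcal Ie_2\Big).\tag{5.3}$$

Let $a_+=\max(a,0)$. Suppose that $[\![\mathbf w(y)]\!]_\rho\le C_0|y|^{-a_+}$ along a ray in the disc. We claim that along this ray
$$[\![\mathcal K^j\mathbf w(y)]\!]_{\rho/2}\le C_0C_1^j|y|^{j-a_+}\qquad(j\ge1).\tag{5.4}$$
Each component of $\mathcal K^j\mathbf w$ is a sum of $2^j$ iterated integrals. In each of them the orders of the operators telescope to a total of at most $j+1$. For $[\alpha]=d$, termwise comparison gives
$$[\![\partial^\alpha w]\!]_{\rho'}\le\Big(\frac{d}{d\rho'}\Big)^d[\![w]\!]_{\rho'}\le \frac{d!}{(\rho''-\rho')^{d}}[\![w]\!]_{\rho''}\qquad(\rho'<\rho'').$$
Decrease the radius by $\rho/(2j)$ at each step. The operators then contribute at most $C^j(2j/\rho)^{j+1}$. The $m$-th integration contributes at most
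$$\frac{|y|}{m-|a|}\le\frac{|y|}{(1-|a|)m}.$$
Since $j^{j+1}/j!\le(2e)^j$, the claim follows.

By (5.2) and (5.4), $\mathcal K^j\mathbf U\to0$ for small $y>0$. Iterating (5.3) gives
$$\mathbf U=\sum_{j\ge0}\mathcal K^j\mathbf U^0+\sum_{j\ge0}\mathcal K^j(0,y^{-a}h).$$
The terms of the first series are holomorphic in $y$. The $j$-th term of the second is $y^{j-a}$ times a holomorphic function, and its first component vanishes for $j=0$. By (5.4) on a small circle and the maximum principle, the first components sum to $U_0$ and $y^{1-a}U_1$. Here $U_0$ and $U_1$ are bounded and holomorphic in $y$ for the norm $[\![\cdot]\!]_{\rho/2}$, so they are of class $\mathcal G$.

Since $P_{12}=A_{\nu\nu}^{-1}$, the term $j=1$ gives $(1-a)A_{\nu\nu}U_1=h$ at $y=0$.

If the equation is even, then $P_{11},P_{22},e_1$ are odd in $y$, and $P_{12},P_{21},e_2$ are even. Thus $\mathbf U^0$ has the form (even, odd). The operator $\mathcal K$ preserves this form, and also the form $y^{-a}$(odd, even). Hence $U_0$ and $U_1$ are even. This completes the proof of Theorem A. ∎

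## 6. Proof of Theorem C

We use Lions' existence and uniqueness theorem for bounded, coercive, time-measurable forms [LM, Ch. 3]. Let $E$ denote the sum of norms in (1.4). The constants below depend on $A$ only through $R_0,\lambda_1,\lambda_2$ and $\sup|A|$.

**Step 1: reduction to smooth solutions.** Extend $A$ by $\lambda_1I$ for $t\notin(0,T)$, and convolve in $t$ with Gaussians. The resulting matrices $A^m$ are of class $\mathcal G$, satisfy the same hypotheses, and converge to $A$ almost everywhere. Solve
$$z^m_t-\operatorname{div}_a(A^m\nabla z^m)=\operatorname{div}_a\big((A^m-A)\nabla U\big)$$
with zero initial data, zero data on the spherical boundary, and zero total flux on $\{y=0\}$. By the energy estimate and dominated convergence, $z^m\to0$ in $C_tL^2\cap L^2_tH^1$ with weight $y^a$.

The function $U+z^m$ solves the problem with matrix $A^m$. By Theorem A and classical interior regularity, its even reflection is smooth, and analytic in $X$, on $B_r\times(0,T)$. It therefore suffices to prove (1.4) for such solutions, uniformly for $t_0\le t<T$, where $t_0>0$ is arbitrary. Montel's theorem and continuity in time then give the general case, including $t=T$.

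**Step 2: making $y$ tangential.** Let $\Delta_a=\partial_y^2+\frac ay\partial_y$. By evenness, the equation has the form
$$U_t=\mathcal P_aU+\text{l.o.t.},\qquad\mathcal P_a=B:D_x^2+y\,\mathbf c\cdot\nabla_x\partial_y+e\Delta_a,$$
where $B$ is symmetric and $B,\mathbf c,e$ are even and holomorphic. Here "l.o.t." means a linear combination, with bounded even holomorphic coefficients, of the unknowns and their derivatives $\nabla_x$ and $y\partial_y$.

The operator $\mathcal D=y^{-1}\partial_y$ is a derivation on even functions. It satisfies the classical identities
$$\mathcal D\Delta_a=\Delta_{a+2}\mathcal D,\qquad\mathcal D\,y\partial_y=(y\partial_y+2)\mathcal D,$$
$$\Delta_a=(y\partial_y+a+1)\mathcal D=\Delta_{a+2}-2\mathcal D .$$
So for $\mu>0$ the pair $(U,W)$, with $W=\mu\mathcal DU$, solves
$$U_t=\mathcal P_{a+2}U+\text{l.o.t.},\qquad W_t=\mathcal P_{a+2}W+\mu(\mathcal DB):D_x^2U+\text{l.o.t.}$$

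Introduce a new variable $z$. On the half-ball $\widehat B=\{|X|^2+z^2<r^2,\ z>0\}$ put
$$\mathbf V(x,y,z,t)=(U,W)\big(x,\sqrt{y^2+z^2},t\big).$$
This function is smooth up to $z=0$. The operator $y\partial_y$ becomes $y\partial_y+z\partial_z$, and $\Delta_{a+2}$ becomes $\partial_y^2+\partial_z^2+\frac{a+1}z\partial_z$. Even holomorphic coefficients become holomorphic functions of $(x,y,z)$. Therefore
$$\mathbf V_t=\mathcal L_0\mathbf V:=z^{-a-1}\operatorname{div}(z^{a+1}\widehat A\nabla\mathbf V)+\widehat b\cdot\nabla\mathbf V+\widehat c\,\mathbf V.\tag{6.1}$$
The flux on $\{z=0\}$ vanishes because $a+1>0$. For small $r$, the coefficients are bounded and holomorphic on the complex ball of radius $r$, and there
$$|\widehat A-A_*(t)|\le C(r+\mu),\qquad A_*(t)=\operatorname{diag}\big(B(0,t),e(0,t),e(0,t)\big).\tag{6.2}$$
The symmetric matrix $A_*$ acts on each component separately, and its eigenvalues lie in $[\lambda_1,\lambda_2]$. If $A$ is independent of $X$, then $\widehat A=A_*$ and no smallness of $r$ will be needed.

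Polar coordinates in $(y,z)$ give
$$\int z^{a+1}|\mathbf V|^2=C\int y^a\big(y^2U^2+\mu^2U_y^2\big)\le CE^2 .$$
For small $r$ and $\mu$, the system (6.1) is coercive. Caccioppoli's inequality then bounds the norms of $\mathbf V$ in $L^\infty_tL^2\cap L^2_tH^1$ by $CE$, away from $t=0$ and the spherical boundary.

**Step 3: complex deformation.** Fix $X_0\in B_r$ and $0<d<r-|X_0|$. Choose a smooth function $\phi(X,z,t)\ge0$ such that:

- $|\nabla\phi|\le1$;
- $\phi=0$ near the spherical boundary and for $t\le t_0/2$;
- $\phi=d$ on $\mathcal O\times[t_0,T]$, where $\mathcal O=\{|X-X_0|<\delta_0,\ 0<z<\delta_0\}$ and $\delta_0$ is small.

For $w\in\mathbb C^{n+1}\times\{0\}$ with $|w|<1$, put $\Theta_w=(X,z)+\phi w$. This point lies in the complex ball of radius $r$. The Jacobian $J=I+w\otimes\nabla\phi$ is invertible.

For small real $w$, $\Theta_w$ is a diffeomorphism of $\widehat B$ that preserves $z$, and hence the weight. So $\mathbf V\circ\Theta_w$ solves a system $\mathbf v_t=\mathcal L_w\mathbf v$ of the form (6.1), with principal matrix
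$$J^{-1}\widehat A(\Theta_w,t)J^{-T}.$$
All coefficients of $\mathcal L_w$ extend holomorphically to $|w|<1$. They agree with those of $\mathcal L_0$ outside $\operatorname{supp}\phi$.

Let $w=i\omega$, with $\omega$ real and $|\omega|\le\kappa$. For real $\xi$ put $\zeta=J^{-T}\xi$. Then $\xi=\zeta+i(\omega\cdot\zeta)\nabla\phi$, so $\operatorname{Im}\zeta=-(\omega\cdot\operatorname{Re}\zeta)\nabla\phi$. Consequently
$$\operatorname{Re}(A_*\zeta\cdot\zeta)\ge(\lambda_1-\kappa^2\lambda_2)|\operatorname{Re}\zeta|^2\ge c|\xi|^2,$$
with $c=c(\lambda_1,\lambda_2,\kappa)>0$. The matrix $J^{-1}A_*J^{-T}$ is complex symmetric, so its Hermitian part is its real part, and this is at least $cI$.

By (6.2), we can fix $\mu$ and $r_0$, independently of $\phi$, so that the principal part of $\mathcal L_w$ is uniformly coercive for these $w$. It remains so on
$$\mathcal W=\{|\operatorname{Re}w|<\epsilon,\ |\operatorname{Im}w|<\kappa+\epsilon\}$$
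for small $\epsilon>0$.

For $w\in\mathcal W$, solve
$$(\partial_t-\mathcal L_w)\mathbf z_w=(\mathcal L_w-\mathcal L_0)\mathbf V$$
weakly, with zero initial and spherical boundary data. The right side involves $\mathbf V$ only on $\operatorname{supp}\phi$, where Step 2 controls it. By Lions' theorem, the operators $\partial_t-\mathcal L_w$ form a holomorphic family of isomorphisms. Hence $w\mapsto\mathbf z_w\in C_tL^2$ is holomorphic, with norm at most $CE$. For small real $w$, uniqueness gives $\mathbf z_w=\mathbf V\circ\Theta_w-\mathbf V$.

Fix $t\in[t_0,T)$, and let $V$ be the first component of $\mathbf V(\cdot,t)$. We have shown that
$$G(w)=V(X+dw,z)\in L^2(\mathcal O,z^{a+1})$$
extends holomorphically to $\mathcal W$, with norm at most $CE$.

**Step 4: return to $U$.** The distributional identity $\partial_{w_i}G=d\,\partial_{X_i}G$ holds for small real $w$, and hence on $\mathcal W$. After decreasing $\epsilon$, Cauchy's estimates bound any fixed number of $X$-derivatives of $G$. We may therefore evaluate at $X=X_0$. This extends the map
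$$X\mapsto V(X,\cdot)\in L^2\big((0,\delta_0),z^{a+1}dz\big)$$
holomorphically to $X_0+d\mathcal W$, with bound $CE$.

These sets cover $D_\kappa(r)$. A nonempty intersection of two of them is convex and contains an open set of real points, so the extensions agree. Let $r''<r'<r$. By compactness we obtain one extension to $D_\kappa(r')$, with a common $\delta_0$ that we may take as small as we wish.

This extension belongs to the $L^2$ space in $z$ with values in the Bergman space of $D_\kappa(r')$. By Fubini's theorem there is $\delta\in(0,\delta_0)$ such that
$$H(x,y)=U\big(x,\sqrt{y^2+\delta^2},t\big)$$
extends holomorphically to $D_\kappa(r')$, with $L^2$ norm at most $CE$.

The function $H$ is even in $y$, so it is a holomorphic function of $(x,y^2)$. For complex $y$, one of the roots $\pm\sqrt{y^2-\delta^2}$ lies within distance $\delta$ of $y$, because the product of the two distances is $\delta^2$. So for small $\delta_0$, the function $H(x,\sqrt{y^2-\delta^2})$ is well defined, holomorphic and bounded by $CE$ on $D_\kappa(r'')$. It equals $U(\cdot,t)$ for real $y>\delta$, and hence on all of $B_{r''}$ by analyticity. This proves (1.4). ∎

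## 7. Sharpness and applications

**Proof of Proposition D.** (a) Let
$$\varphi(t)=c\int_0^\infty e^{-k^{1/\theta}}\cos(kt)\,dk,$$
with $c>0$ so small that $|\varphi|\le1/2$. This function is Gevrey-$\theta$, and $|\varphi^{(j)}(0)|=c\theta\,\Gamma(\theta(j+1))$ for even $j$. Put
$$A=\operatorname{diag}\big(1+x_1y\varphi(t),1,\dots,1\big).$$
Let $v(y,t)$ be a weak solution of $v_t=\Delta_av+y\varphi(t)$ on $(0,1)\times(-1,1)$ with zero flux at $y=0$. Then $U=x_1+v$ solves $U_t=\operatorname{div}_a(A\nabla U)$ with $h=0$.

By Lemma 2, $v$ is smooth up to $y=0$. Its Taylor coefficients $v_k(t)$ there satisfy $v_1=0$ and
$$v_k'=(k+2)(k+1+a)v_{k+2}+\delta_{k1}\varphi .$$
Hence
$$\varphi^{(j)}=-v_{2j+3}\prod_{i=0}^j(2i+3)(2i+2+a).$$
If $v(\cdot,0)$ were analytic at $0$, we would have $|\varphi^{(j)}(0)|\le C^{j+1}(2j)!$. This is false because $\theta>2$.

(b) Let $r'>r$. For $A=I$, the function
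$$U=\int_0^\infty e^{k(1+i)(x_1+ir')+2ik^2(t-t_0)}\,dk$$
is a smooth solution for $|X|\le r$. At $t=t_0$ it equals $-[(1+i)(x_1+ir')]^{-1}$. This has a pole in $D_\kappa(r)$ if $r'<\kappa r$. Moreover,
$$|\partial_t^jU(0,t_0)|=2^j(2j)!\,(\sqrt2r')^{-2j-1},$$
so the Gevrey exponent 2 is attained.

For $n\ge2$ and $A=\operatorname{diag}(\lambda_2,\lambda_1,\dots,\lambda_1)$, use the stationary solution
$$\big(x_1+i\sqrt{\lambda_2/\lambda_1}\,x_2-r'\big)^{-1}.$$
It has a pole at $-ir'\sqrt{\lambda_1/\lambda_2}\,e_2$. If $\kappa>\sqrt{\lambda_1/\lambda_2}$ and $r'$ is close to $r$, this point lies in $D_\kappa(r)$.

In each case, the real or the imaginary part gives a real counterexample. ∎

**Proof of Corollary E.** We use the extension theorem for $H^s$; see [NS, ST] for $B=I$ and [BDS, LN] for variable coefficients. It states that $u\in\operatorname{Dom}(H^s)$ is the trace of a local weak solution of $U_t=\operatorname{div}_a(A\nabla U)$, with $a=1-2s$, $A=\operatorname{diag}(B,1)$ and $h=-c_sH^su$, where $c_s>0$. By Theorem A(ii), $u=U_0|_{y=0}$ is of class $\mathcal G$. ∎

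**Proof of Corollary F.** Put $\beta=2/(2-\gamma)$, $w=\beta u^{1/\beta}$ and $a=\beta\gamma>-1$. By [CT, Theorem 1.1 and Section 2], near a regular point the free boundary is $C^\infty$, $w$ is $C^\infty$ up to it, and $w$ is a stationary solution of
$$w_t=\Delta w+\frac a2\,\frac{|\nabla w|^2-1}{w}\ \text{ in }\{w>0\},\qquad|\nabla w|=1\ \text{ on }\partial\{w>0\}.\tag{7.1}$$

We treat any solution of (7.1) with this smoothness, stationary or not. Choose coordinates so that the free boundary point is the origin and $\nabla w(0)=e_\nu$. Define the hodograph transform $U$ by $w(x,U(x,y,t),t)=y$. Then
$$U_t=\Delta_xU-2\frac{\nabla_xU\cdot\nabla_xU_y}{U_y}+\frac{1+|\nabla_xU|^2}{U_y^2}U_{yy}+\frac a2U_yW,$$
$$yW=1-\frac{1+|\nabla_xU|^2}{U_y^2}.$$
The last right side vanishes at $y=0$, so $W$ is smooth. At the origin, $\mathcal F_P=I$, $\mathcal F_w=a/2$ and $\mathcal B_{p_\nu}=2$.

By Theorem B, $U$ is of class $\mathcal G$. The free boundary is the graph of $U(x,0,t)$, so it is analytic in space and Gevrey-2 in time. The analytic inverse function theorem extends $w(\cdot,t)$ across it. ∎
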